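# Testing Gravity at the Percent Level Over Cosmic History: Radiation and Ghost Freedom in Parametrized Post-Newtonian Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametrized Post-Newtonian Cosmology (PPNC) follows the post-Newtonian parameters α and γ through cosmic time. Existing limits on their averages are $0.83<\bar\alpha<1.10$ and $0.86<\bar\gamma<1.07$ at 95% confidence. They assume power-law evolution and leave the coupling to radiation undetermined. We show that Lorentz invariance fixes this coupling to be $(\alpha+\gamma)/2$. Primordial abundances and lunar laser ranging then reduce the 68% errors on both averages to about 3% or less, for every power law previously allowed. We next derive an exact inequality obeyed by the PPNC functions of every ghost-free tensor–multi-scalar theory. For the same power laws and the same dark energy it gives $0.999\le\bar\alpha\le1.014$ and $0.999\le\bar\gamma\le1.010$ at 95% confidence, intervals eighteen or more times narrower than before. Finally, we prove that in these models the value of $(\alpha+\gamma)/2$ at nucleosynthesis bounds its value at all later times, whatever its time dependence.

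---

*Introduction*: The Parametrized Post-Newtonian (PPN) formalism [1] allows Solar System experiments to test many theories of gravity at once. Sanghai and Clifton extended it to an expanding universe [2], and the resulting PPNC framework has been compared with the Cosmic Microwave Background (CMB) [3]. The best constraints are those of Thomas, Anton and Clifton [4], who added baryon acoustic oscillations, Cassini and the ephemeris of Mars. At 68% confidence they found $\bar\alpha=0.97^{+0.06}_{-0.07}$ and $\bar\gamma=0.97\pm0.05$. A constant rescaling of Newton's constant is known better, to 1.8% (see [5]), but such a measurement neither separates α from γ nor constrains their history.

Three things limit the analysis of Ref. [4]. Radiation is given its General Relativity (GR) coupling, which prevents the use of Big Bang Nucleosynthesis (BBN). The functions α and γ are not required to come from a stable theory. Their time dependence is also restricted to a power law. We address each point analytically.

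Our methods have precedents in scalar-tensor gravity. The split into spin-2 and spin-0 exchange is standard [6], as is the use of BBN [7]. Positivity of the scalar kinetic energy has been used to restrict reconstructed cosmologies [8,9], and Solar System data to restrict unscreened ones [10]. The closest result is that of Gannouji *et al.* [11], who expanded a single-field theory about $z=0$ on a ΛCDM background and found that the effective Newton's constant cannot initially decrease with redshift. The bounds below allow any number of fields, apply to the PPNC functions directly, and reach back to BBN.

*Theory*: We use $s=-\ln a$ as the time variable. Primes denote $d/ds$, the subscript 0 denotes today, and $\alpha_0=1$. It is convenient to define

$$
\Sigma=\tfrac12(\alpha+\gamma),\qquad \Delta=\tfrac12(\alpha-\gamma),\qquad \Theta=\rho-3p .
$$

The power laws of Refs. [3,4], and their averages over $0\le s\le L=\ln10^{10}$, can be written

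$$
X(s)=X_0+X_0'\,\phi_n(s),\qquad \phi_n(s)=\frac{e^{ns}-1}{n},\tag{1}
$$

$$
\bar X=X_0+F X_0',\qquad F=\frac1n\left(\frac{e^{nL}-1}{nL}-1\right),\tag{2}
$$

where $X$ is any of $\alpha,\gamma,\Sigma,\Delta$. As in those papers, $-15\le n\le0.25$.

We first find the coupling to radiation. PPNC describes fully conservative theories, which have no preferred frame. We take this to mean that the linearized local field is Lorentz covariant for sources of any speed.

A mass at rest produces $h_{00}=2\alpha Gm/r$ and $h_{ij}=2\gamma Gm\,\delta_{ij}/r$. A mass with 4-velocity $u^\mu$ therefore produces

$$
h_{\mu\nu}=\frac{2Gm}{r}\left[(\alpha+\gamma)u_\mu u_\nu+\gamma\,\eta_{\mu\nu}\right],
$$

with $r$ measured in its rest frame. Equivalently, $h_{\mu\nu}=h^{(2)}_{\mu\nu}+\chi\,\eta_{\mu\nu}$, where

$$
\Box h^{(2)}_{\mu\nu}=-16\pi G\,\Sigma\left(T_{\mu\nu}-\tfrac12\eta_{\mu\nu}T^\lambda{}_\lambda\right),\qquad \Box\chi=-8\pi G\,\Delta\,T^\lambda{}_\lambda .\tag{3}
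$$

By superposition, Eq. (3) holds for a gas with any velocity distribution, including the massless limit. Its first part is linearized GR with $G\to\Sigma G$, and its second is a conformal perturbation. The gauge-invariant Einstein tensor is thus

$$
G_{\mu\nu}=8\pi G\,\Sigma\,T_{\mu\nu}+\eta_{\mu\nu}\Box\chi-\partial_\mu\partial_\nu\chi .
$$

For an isotropic gas this gives

$$
R_{00}=4\pi G(\alpha\rho+3\gamma p)-\partial_t^2\chi,\qquad G_{00}=8\pi G(\Sigma\rho-\Delta\Theta)-\partial_t^2\chi .
$$

The inhomogeneous part of $\partial_t^2\chi$ is of higher post-Newtonian order. Its homogeneous part belongs to the PPNC functions $\alpha_c$ and $\gamma_c$. Since $R_{00}=-\nabla^2\Phi$ and $G_{00}=-2\nabla^2\Psi$, the Poisson equations of Ref. [2] become

$$
\nabla^2\Phi=-4\pi G(\alpha\rho+3\gamma p)+\alpha_c,\qquad \nabla^2\Psi=-4\pi G(\Sigma\rho-\Delta\Theta)+\gamma_c .\tag{4}
$$

The term $3\gamma p$ reproduces the usual PPN pressure potential [1].

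In a flat universe the averaging of Ref. [2] gives $H^2=-\frac23\langle\nabla^2\Psi\rangle$. Setting $8\pi G=1$ from now on, we obtain

$$
E\equiv3H^2=\Sigma\rho-Q+\Lambda,\qquad Q=\Delta\Theta,\qquad \Lambda=-2\gamma_c .\tag{5}
$$

Dust couples with strength γ, as before, while radiation couples with strength Σ. We follow Refs. [3,4] in taking $\gamma_c$ to be constant. Their treatment of radiation amounts to adding $(\Sigma-1)\rho_r$ to $Q$. That would require a further homogeneous source, tuned to cancel the change in the field of the radiation.

We now ask which histories can be free of ghosts. Consider the tensor–multi-scalar theories [6]

$$
S=\tfrac12\int d^4x\sqrt{-\tilde g}\left(\tilde R-2\sigma_{ab}\,\partial\varphi^a\!\cdot\partial\varphi^b-2V\right)+S_m[A^2\tilde g_{\mu\nu}],
$$

with any number of long-range fields and arbitrary $A(\varphi)$, $V(\varphi)$ and $\sigma_{ab}(\varphi)$. By ghost-free we mean that $\sigma_{ab}$ is positive definite. With $\kappa_a=\partial_a\ln A$ and $\kappa^2=\sigma^{ab}\kappa_a\kappa_b$, the PPN parameters are $\alpha=A^2(1+\kappa^2)$ and $\gamma=A^2(1-\kappa^2)$ [6]. Hence $\Sigma=A^2$ and $\Delta=\Sigma\kappa^2$.

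Let $y=\Sigma'/2\Sigma$. The Hubble rate of $\tilde g_{\mu\nu}$ is $\tilde H=\Sigma^{1/2}H(1+y)$. Writing $v^a=d\varphi^a/d\tilde t$ and $v^2=\sigma_{ab}v^av^b$, the field equations are

$$
3\tilde H^2=\Sigma^2\rho+U,\qquad -2\frac{d\tilde H}{d\tilde t}=\Sigma^2(\rho+p)+2v^2,\qquad U=v^2+V .\tag{6}
$$

We take $\tilde H>0$ today. Equation (6) then gives $1+y>0$ at all earlier times.

Now use $d/d\tilde t=-\Sigma^{1/2}H\,d/ds$ and $\rho'=3(\rho+p)$. The second of Eqs. (6) becomes

$$
6v^2=\Sigma\left[(1+y)(E'+2yE)+2Ey'\right]-\Sigma^2\rho' .
$$

Equation (5) gives $E'=\Sigma\rho'+2y\Sigma\rho-Q'$, and so

$$
\mathcal K\equiv\frac{6v^2}{\Sigma E}=2y'+2y(1+y)\left(1+\frac{\Sigma\rho}{E}\right)+y\frac{\Sigma\rho'}{E}-(1+y)\frac{Q'}{E}.\tag{7}
$$

We also have $\kappa_av^a=d\ln A/d\tilde t=-\Sigma^{1/2}Hy$. Positivity of $\sigma_{ab}$ and the Cauchy–Schwarz inequality $(\kappa_av^a)^2\le\kappa^2v^2$ therefore require

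$$
\Delta\ge0,\qquad \mathcal K\ge0,\qquad \Delta\,\mathcal K\ge2\Sigma y^2 .\tag{8}
$$

These conditions are exact. The fields, couplings and potential have dropped out, leaving only PPNC quantities.

*Methodology*: We use three sets of published measurements. Every number below follows from them by closed-form arithmetic. We adopt $H_0=6.89\times10^{-11}\,{\rm yr}^{-1}$ and $\Omega_{m0}=0.31$, as implied by Ref. [4].

Cassini gives $\gamma_0-1=(2.1\pm2.3)\times10^{-5}$ [12]. With a flat prior on $\Delta_0\ge0$, the 95% limit is

$$
\Delta_0<1.7\times10^{-5}.\tag{9}
$$

Lunar Laser Ranging (LLR) gives $\dot\alpha_0=(-5.0\pm9.6)\times10^{-15}\,{\rm yr}^{-1}$ [13]. Treating the quoted error as one standard deviation,

$$
\alpha_0'=-\dot\alpha_0/H_0=(0.73\pm1.39)\times10^{-4}.\tag{10}
$$

For BBN, Yeh *et al.* [14] give $Y_p=0.2458\pm0.0013$ and ${\rm D/H}=(2.513\pm0.028)\times10^{-5}$. Their predictions are

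$$
Y_p=0.24672\,\hat\eta^{\,0.039}g^{0.363},\qquad {\rm D/H}=2.493\times10^{-5}\,\hat\eta^{-1.634}g^{0.989},
$$

with theoretical errors of 0.08% and 3.3%. Here $\hat\eta$ is the baryon-to-photon ratio in units of $6.120\times10^{-10}$, and $g=H^2/H_{\rm GR}^2$ at fixed temperature. The product $Y_p({\rm D/H})^{0.0239}$ is independent of $\hat\eta$ and scales as $g^{0.387}$. Without using the CMB, it gives

$$
b\equiv\langle g\rangle-1=-0.009\pm0.014 .\tag{11}
$$

With a flat prior on $b\ge0$, the 95% limit is $b<0.022$.

When $g$ varies, the average in Eq. (11) is taken with the response functions of Bambi, Giannotti and Villante [15]. These are positive, since faster expansion leaves more neutrons and more unburnt deuterium. Their integrals over the temperature ranges 0.2–2 MeV and 0.02–0.2 MeV are $(0.22,0.12)$ for helium and $(0.12,0.80)$ for deuterium. More than 60% of the weight in Eq. (11) thus lies at $s\ge20.7$, and the rest lies at $s\ge18.2$. Since $\phi_n$ is increasing,

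$$
\frac{F}{\langle\phi_n\rangle}\le R\equiv\frac{F}{0.6\,\phi_n(20.7)+0.4\,\phi_n(18.2)} .\tag{12}
$$

During BBN, Eq. (5) gives $g=\Sigma-\epsilon\Delta$ with $\epsilon=\Theta/\rho$. The trace comes from electron–positron pairs. At temperature $T$ it is at most its Maxwell–Boltzmann value, $(2/\pi^2)x^3K_1(x)T^4<0.24\,T^4$, where $x=m_e/T$. Photons and neutrinos supply at least $1.1\,T^4$ to ρ, so $0\le\epsilon<0.2$.

*Results*: We begin with power laws and do not yet impose Eq. (8). Equations (2) and (10) give $\bar\alpha-1=F\alpha_0'$ directly. For γ we write $g=\frac12(1+\epsilon)\gamma+\frac12(1-\epsilon)\alpha$. Dropping terms of order $\Delta_0$, the BBN average gives

$$
\bar\gamma-1=\frac{2F}{(1+\bar\epsilon)\langle\phi_n\rangle}\,b-\frac{1-\bar\epsilon}{1+\bar\epsilon}\,(\bar\alpha-1),\qquad \bar\epsilon=\frac{\langle\epsilon\phi_n\rangle}{\langle\phi_n\rangle}.\tag{13}
$$

The two coefficients are at most $2R$ and 1. Table I uses these values, which maximize both the error and the offset from GR.

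**Table I.** Means and 68% errors from LLR and BBN, with no stability assumption.

| $n$ | $F$ | $R$ | $\bar\alpha$ | $\bar\gamma$ |
|---|---|---|---|---|
| −1 | 0.957 | 0.957 | 1.0001 ± 0.0001 | 0.982 ± 0.027 |
| 0 | 11.51 | 0.584 | 1.0008 ± 0.0016 | 0.988 ± 0.016 |
| 0.1 | 29.1 | 0.467 | 1.002 ± 0.004 | 0.989 ± 0.014 |
| 0.2 | 102.5 | 0.395 | 1.007 ± 0.014 | 0.985 ± 0.018 |
| 0.225 | 147.3 | 0.384 | 1.011 ± 0.021 | 0.982 ± 0.023 |
| 0.25 | 215.0 | 0.376 | 1.016 ± 0.030 | 0.978 ± 0.032 |

The factor $F$ increases with $n$, and $R\le1$ for $n\le0$. Over the whole range of $n$ the errors are therefore at most 0.030 and 0.032, compared with 0.065 and 0.05 in Ref. [4]. At the benchmark $n=0.1$, the 95% error on $\bar\gamma$ falls from 0.07 to 0.027.

We next impose ghost freedom. A power law has $\Sigma''=n\Sigma'$, so $y'=ny-2y^2$. For dust and radiation, with $\Omega_i=\Sigma\rho_i/E$, Eqs. (7) and (8) give

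$$
(1+y)\,\Omega_m\frac{3\Delta+\Delta'}{\Sigma}\le2Cy-2y^2\left[\frac\Sigma\Delta+\frac{\Lambda-Q}{E}\right],\qquad C=1+n+\tfrac52\Omega_m+3\Omega_r .\tag{14}
$$

If $\Delta_0=0$, Eq. (8) forces $\Sigma_0'=\Delta_0'=0$, which is GR. Otherwise we write $\Sigma_0'=\xi\Delta_0$ and $\Delta_0'=d\,\Delta_0$. Evaluating Eq. (14) today, where $\Lambda>Q$, and requiring $\Delta(L)\ge0$, we find

$$
0.31\,(1+y_0)(3+d)\le C\xi-\tfrac12\xi^2,\qquad d\ge-\frac1{\phi_n(L)},\tag{15}
$$

with $C=1.775+n$ and $y_0=\xi\Delta_0/2\Sigma_0$. This region of the $(\xi,d)$ plane is bounded, and $|y_0|<10^{-3}$ within it. The Cassini limit on $\Delta_0$ thus controls the whole history, through

$$
\bar\alpha=1+F\Delta_0(\xi+d),\qquad \bar\gamma=1-2\Delta_0+F\Delta_0(\xi-d).
$$

There are three ranges of $n$ to consider.

For $-15\le n\le-1$ we have $|C|\le|n|$, $F\le1/|n|$ and $1/\phi_n(L)\le1.001|n|$. Equation (15) gives $|\xi|\le2.3|n|$ and $-1.001|n|\le d\le1.62n^2$. Both averages are then within $29\Delta_0$ of unity.

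For $-1\le n\le0$ we have $3+d>0$. Hence $0<\xi<2C\le3.55$ and $d\le C^2/0.62-3\le2.09$. Using $F\le L/2$ gives $-27\Delta_0\le\bar\gamma-1\le\bar\alpha-1\le65\Delta_0$. For every $n\le0$, therefore, both averages lie between 0.9995 and 1.0012.

For $0\le n\le0.25$ we have $d\ge-1/L$, so Eq. (15) gives

$$
0<\xi\le\xi_+=C+\sqrt{C^2-1.83}.\tag{16}
$$

In this range we also evaluate Eq. (14) at $s=5$, or $z\simeq150$. There $\rho_r/\rho_m<0.05$ and $1/\Omega_m<1.06$, so $C/\Omega_m<4$. The square bracket is positive, because $\Delta\ll\Sigma$ by Eq. (15) or Table I. Moreover,

$$
3\Delta+\Delta'=3\Delta_0+\Delta_0'\left[3\phi_n(5)+e^{5n}\right]
$$

is non-negative, because $\Delta_0'\ge-\Delta_0/\phi_n(L)$. It follows that $y\ge0$ and $3\Delta+\Delta'\le4\Sigma'$. Discarding $3\Delta_0$, we obtain

$$
\Delta_0'\le\frac{4\,\Sigma_0'}{1+3(1-e^{-5n})/n}\le0.42\,\Sigma_0' .\tag{17}
$$

In terms of the single number $S=F\Sigma_0'\ge0$, this gives

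$$
1-2\Delta_0\le\bar\gamma\le1+S,\qquad \bar\gamma\le\bar\alpha\le1+1.42\,S,\qquad \bar\alpha-\bar\gamma\le2\Delta_0+0.84\,S .\tag{18}
$$

Cassini limits $S$ through $S\le F\xi_+\Delta_0$. BBN limits it independently. Up to terms of order $\Delta_0$ we have $b\ge(1-0.2\times0.42)\langle\phi_n\rangle\Sigma_0'$, so that $S\le0.024R$. Table II lists both limits.

**Table II.** Upper limits on $S$ at 95% confidence for ghost-free power laws.

| $n$ | 0 | 0.1 | 0.2 | 0.225 | 0.25 |
|---|---|---|---|---|---|
| Cassini | 0.0006 | 0.0016 | 0.0060 | 0.0087 | 0.0130 |
| BBN | 0.0141 | 0.0113 | 0.0095 | 0.0093 | 0.0091 |

The first row increases with $n$ and the second decreases. We use Cassini for $n\le0.225$ and BBN above that, so each value of $n$ is tested by one measurement. For every $-15\le n\le0.25$, we then have at 95% confidence

$$
\boxed{\;0.999\le\bar\alpha\le1.014,\qquad 0.999\le\bar\gamma\le1.010,\qquad 0\le\bar\alpha-\bar\gamma\le0.008\;}\tag{19}
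$$

The corresponding intervals of Ref. [4], which are marginalized over $n$, are $[0.83,1.10]$, $[0.86,1.07]$ and $[-0.025,0.027]$. Ours are narrower by factors of 18, 19 and 6. At $n=0.1$, both averages are within 0.0023 of unity.

For $n\ge-1$, the bounds above also give $|\xi|+|d|\le5.64$. Therefore

$$
|\dot\alpha_0|,\ |\dot\gamma_0|<7\times10^{-15}\,{\rm yr}^{-1}\qquad(95\%),\tag{20}
$$

compared with $0.4^{+0.6}_{-0.8}\times10^{-13}\,{\rm yr}^{-1}$ at 68% confidence in Ref. [4].

These limits are stable under three changes of assumption.

1. The Cassini limits also hold with the radiation prescription of Ref. [4]. The extra term $(\Sigma-1)\rho_r$ in $Q$ is negligible today. At $s=5$ it lowers $Q'$ by at most $4\Delta_0\rho_r$, which is less than the term $3\Delta_0\rho_m$ discarded in Eq. (17). In exactly their model, Cassini alone gives $0.999\le\bar\alpha\le1.019$ and $0.999\le\bar\gamma\le1.013$.
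2. Equations (17) and (18) do not use Eq. (14) at late times. Using LLR for $0\le n\le0.13$ and BBN for larger $n$ gives $0.999\le\bar\gamma\le\bar\alpha\le1.016$, even if dark energy evolves at low redshift.
3. Changing $\Omega_{m0}$ by 0.03 changes the first row of Table II by about 4%.

Finally, we drop the power law. Let α and γ be arbitrary smooth functions satisfying Eqs. (5) and (8), with $\Lambda>0$. The standard matter content obeys $p\ge0$, $\Theta\ge0$ and $\Theta'\ge0$. Choose any positive $\Sigma_*\le\min(\Sigma_0,U_0/\Lambda)$, and set $\ell=\ln(\Sigma/\Sigma_*)$. We will show that, for all $0\le s_1\le s_2$,

$$
0\le\ell(s_1)\le e^{I}\,\ell(s_2),\qquad I=\frac{(2-\omega)\ln(1/\omega)}{6(1-\omega)},\qquad \omega=\frac{\Sigma_*\rho_1}{\Sigma_*\rho_1+\Lambda},\tag{21}
$$

where the subscript 1 denotes evaluation at $s_1$.

Two inequalities are needed. First, Eq. (6) implies $U'=6(1+y)v^2-\frac14\Theta\,(\Sigma^2)'$, so that

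$$
U(s)\ge U_0-\frac14\int_0^s\Theta\,(\Sigma^2)'\,ds .\tag{22}
$$

Second, $\Sigma E(1+y)^2=\Sigma^2\rho+U$, while $Q\ge0$ gives $E\le\Sigma\rho+\Lambda$. Hence

$$
(1+y)^2\ge1-\zeta,\qquad \zeta=\frac{\Lambda\Sigma-U}{\Sigma(\Sigma\rho+\Lambda)} .\tag{23}
$$

To prove the lower bound, suppose that Σ reaches some level below $\Sigma_*$, and let $s$ be the smallest value at which it does so. Then $y(s)\le0$, and $\Sigma\ge\Sigma(s)$ on $[0,s]$. Integrating by parts with $\Theta'\ge0$ shows that the integral in Eq. (22) is not positive. Thus $U\ge U_0\ge\Lambda\Sigma_*>\Lambda\Sigma$, so $\zeta<0$. Equation (23) then gives $y>0$, which is a contradiction.

To prove the upper bound, consider any $s\ge s_1$ at which Σ equals its minimum over $[s_1,s]$. We integrate by parts again, using $\Sigma\ge\Sigma_*$ on $[0,s_1]$ and $\Sigma\ge\Sigma(s)$ on $[s_1,s]$. This gives

$$
\int_0^s\Theta\,(\Sigma^2)'\,ds\le\Theta_1\left(\Sigma^2-\Sigma_*^2\right)\le2\,\Theta_1\Sigma\,(\Sigma-\Sigma_*),
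$$

and therefore

$$
\zeta\le j\,(1-e^{-\ell}),\qquad j=\frac{\Lambda+\Theta_1\Sigma/2}{\Lambda+\Sigma\rho}\in[0,1].
$$

Convexity of the exponential gives $1-j+je^{-\ell}\ge e^{-j\ell}$. With Eq. (23), this yields

$$
\ell'=2y\ge2\ln(1+y)\ge-j\ell .
$$

The running minimum $m(s)=\min_{[s_1,s]}\ell$ changes only at such points, so $m'\ge-jm$ almost everywhere. Now $j$ decreases with Σ, and we have $\Theta_1\le\rho_1$ and $\rho\ge\rho_1e^{3(s-s_1)}$. Hence

$$
\int_{s_1}^{s_2}j\,ds\le\int_0^\infty\frac{(1-\omega/2)\,du}{1-\omega+\omega e^{3u}}=I .
$$

Grönwall's inequality gives $\ell(s_2)\ge m(s_2)\ge e^{-I}\ell(s_1)$, which proves Eq. (21).

Turning Eq. (21) into numbers takes two further assumptions. The first is that $V\ge0$ today, so that $v_0^2\le U_0$. If $y_0<0$, Eqs. (8) and (9) then give $y_0^2\le3(1-\Omega_{m0})\Delta_0/\Sigma_0<(6\times10^{-3})^2$. For either sign of $y_0$ we may therefore take $\Sigma_*=0.982$. The factor $e^I$ decreases with redshift. It is 1.62 today and is below 1.2 for $z\ge3$.

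The second assumption is that $\alpha-\gamma\le0.05$ during BBN. The limit on $b$ requires $g\le1.022$ at some time in the BBN window, and at that time $\Sigma=g+\epsilon\Delta\le1.027$. Taking this time as $s_2$, we find

$$
0.982\le\tfrac12(\alpha+\gamma)\le1.056\qquad\text{for all } z\le8\times10^7 .\tag{24}
$$

The upper limit falls to 1.037 for $z\ge3$. Equation (24) uses two 95% limits, so its joint confidence is at least 90%. It holds at each instant, for any time dependence, and it constrains the direction $\alpha\simeq\gamma$ along which the CMB posteriors are widest.

*Discussion*: We have fixed the PPNC coupling to radiation without adding a parameter, and have used it to bring BBN into the framework. With LLR, this improves the errors of Ref. [4] by factors of at least 2.1 for $\bar\alpha$ and 1.5 for $\bar\gamma$. Requiring the absence of ghosts improves them by more than an order of magnitude, and gives a bound that needs no functional form.

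The larger gain has a simple origin. By Eq. (8), the strength of gravity can change only while α differs from γ. Cassini shows that they are almost equal today, and Eq. (21) limits how far Σ can rise and fall again. A universe that looks locally like GR at every epoch, but with a changing $G$, is therefore impossible in this class of theories. No ghost-free power law consistent with Cassini reaches the central value $\bar\gamma=0.97$ of Ref. [4].

The results have definite limits. Equations (19)–(21) and (24) rely on Eq. (8). We derived it for tensor–multi-scalar theories, and have not shown it for higher-derivative or Lorentz-violating ones. Like Ref. [4], we hold $\gamma_c$ constant, and a $\gamma_c$ that tracks the matter or radiation density would alter the limits. Table I needs only that $\gamma_c$ be negligible during BBN. For arbitrary histories we have bounded Σ but not Δ, which drops out of Eq. (5) when $\Theta=0$.

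We have not evaluated a CMB likelihood, and at fixed $n$ the CMB may constrain $\bar\alpha-\bar\gamma$ better than Table I does. The natural next step is to implement Eq. (4) in a Boltzmann code, with Eq. (8) as an optional prior.

---

**References**

[1] C. M. Will, *Theory and Experiment in Gravitational Physics* (Cambridge University Press, 1993).

[2] V. A. A. Sanghai and T. Clifton, "Parameterized Post-Newtonian Cosmology," arXiv:1610.08039.

[3] D. B. Thomas, T. Anton, T. Clifton and P. Bull, "Constraining Post-Newtonian Parameters with the Cosmic Microwave Background," arXiv:2405.20388.

[4] D. B. Thomas, T. Anton and T. Clifton, "A New Paradigm for Testing Gravity," arXiv:2508.11751.

[5] B. Lamine *et al.*, "The gravitational constant and the cosmic microwave background," arXiv:2610.22128, and references therein.

[6] T. Damour and G. Esposito-Farèse, Class. Quantum Grav. **9**, 2093 (1992).

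[7] T. Damour and B. Pichon, "Big Bang nucleosynthesis and tensor-scalar gravity," arXiv:astro-ph/9807176.

[8] G. Esposito-Farèse and D. Polarski, Phys. Rev. D **63**, 063504 (2001).

[9] S. Nesseris and L. Perivolaropoulos, Phys. Rev. D **75**, 023517 (2007).

[10] J. Noller, L. Santoni, E. Trincherini and L. G. Trombetta, "Scalar-tensor cosmologies without screening," arXiv:2008.08649.

[11] R. Gannouji, L. Kazantzidis, L. Perivolaropoulos and D. Polarski, "Consistency of Modified Gravity with a decreasing $G_{\rm eff}(z)$ in a ΛCDM background," arXiv:1809.07034.

[12] B. Bertotti, L. Iess and P. Tortora, Nature **425**, 374 (2003).

[13] L. Biskupek, J. Müller and J.-M. Torre, "Benefit of New High-Precision LLR Data for the Determination of Relativistic Parameters," arXiv:2012.12032.

[14] T.-H. Yeh *et al.*, "The LBT $Y_p$ Project V," arXiv:2601.22239.

[15] C. Bambi, M. Giannotti and F. L. Villante, "The response of primordial abundances to a general modification of $G_N$ and/or of the early universe expansion rate," arXiv:astro-ph/0503502.
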